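\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\rd}{{\text{\rm d}}}
\newcommand{\rw}{{\text{\rm w}}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
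\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\numberwithin{equation}{section}

\title[Energy defect and the cost of regularity for the 3D NSE]
{The energy defect bounds the cost of global regularity for the 3D
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The three-dimensional periodic Navier-Stokes equations are studied for
  data in the energy class, that is, with initial velocity in $H$ and force
  in $L^2(0,T;V')$. Any such datum is shown to be a weak limit of data with
  globally smooth solutions. The squared norm of the change in the force is
  asymptotically at most $C\nu\Dcal$, where $C$ is an absolute constant,
  $\nu$ is the viscosity, and $\Dcal$ is the defect in the energy inequality
  of a Leray-Hopf solution. As a consequence, among the data whose
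  Leray-Hopf solutions all satisfy the energy equation, global smoothness
  is dense in norm and uniqueness is generic. If the energy equation holds
  on the weak global attractor, then any smooth initial velocity can be
  continued smoothly for all time, and converges strongly to the attractor,
  under a perturbation of the force which dies out as time goes to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of the three-dimensional Navier-Stokes equations (3D NSE)
as a dynamical system is conditional, and the conditions are of two kinds.
One kind asks that the solutions be regular. The other asks only that they
balance their energy exactly. Both appear in the work of Rosa \cite{rosa} on
the weak global attractor of Foias and Temam \cite{foiastemam}. There, the
energy equation for the limit solutions is shown to turn weak attraction into
strong attraction, and it is verified by assuming that those solutions are
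regular (see also \cite{ball,cheskidovfoias}).

It is natural to ask how much weaker the second kind of condition is. For a
fixed datum the gap is wide. The energy equation follows from one third of a
derivative in $L^3$ \cite{ccfs}, far less than is required by the known
regularity criteria. The solution in \cite{leiren}, which refines the
construction of \cite{openai}, blows up under a smooth force while satisfying
the energy equation. Leray-Hopf solutions are not unique \cite{abc}, and one
initial velocity can produce a continuum of them, all satisfying the energy
equation \cite{hqsz}.

Our purpose is to show that this gap closes once arbitrarily small
perturbations of the data are allowed, in the norm of the energy class. We
prove that the solution can always be kept smooth by a perturbation $\bh$ of
the force, weakly as small as we please, with
\[ \frac1\nu\int_0^T\|\bh(t)\|_{V'}^2\,\rd t\le C\,\Dcal+\varepsilon . \]
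Here $\Dcal$ is the energy that a Leray-Hopf solution of the unperturbed
problem loses beyond its viscous dissipation, and $C$ does not depend on the
data, the viscosity or the time $T$. No regularity is assumed. It follows that
the data with smooth solutions are dense among those for which the energy
equation holds, and that uniqueness is generic there. In particular, the
energy equation for a dense set of data is equivalent to generic
well-posedness, with energy balance, in the Leray-Hopf class. We also deduce
that the energy equation on the weak global attractor yields global
regularity up to a perturbation that vanishes asymptotically. The statements
are Theorems \ref{theoremcost}, \ref{theoremgeneric} and
\ref{theoremattractor}.

The closest earlier results known to us are those of Fursikov \cite{fursikov}
(see also \cite{temam}) and of Sohr and von Wahl \cite{sohrwahl}. They give the
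density of forces with regular solutions in $L^q(0,T;V')$ for $q<4/3$, and in
$L^s(0,T;L^q)$ for $2/s+3/q>4$, respectively. In $L^2(0,T;H^{-s})$, the
Galerkin approximation gives density for $s>3/2$. These arguments put a part
of the inertial term into the force, so they give no bound in $L^2(0,T;V')$.
We obtain such a bound for all data, together with strong convergence for
every $s>1$. The relation between the norm of $L^2(0,T;V')$ and the energy
equation was studied, from the side of large deviations, in \cite{ghw}.

The proof has two steps: i) the equations are regularized by an eddy viscosity
of Smagorinsky type \cite{smagorinsky} at a small length $\ell$, and ii) the
eddy stress is replaced by the Reynolds stress of oscillations. Where the local
turnover rate is $\lambda$, the stress has size $\ell^2\lambda^2$ and
dissipates energy at the rate $\ell^2\lambda^3$. Putting it into the force
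would cost $\ell^4\lambda^4$. Oscillations of frequency $\lambda^{1/2}$
reproduce it at the cost $\ell^2\lambda^3$, which the energy budget controls.

The oscillations are the Mikado flows of Daneri and Sz\'ekelyhidi \cite{ds}, in
the form used in \cite{bdsv}. The idea of confining the stress to disjoint
time intervals is due to Isett \cite{isett}, and oscillation in time is used in
\cite{cheskidovluo,giriradu}. Time scales adapted to the local velocity
gradient appear in \cite{bmnv}. Waves at the viscous frequency take the place
of a stress in \cite{openai,leiren}. The difficulty here is that $\lambda$ is
controlled only in $L^3$, and that even a logarithmic loss would destroy the
result. We overcome it by building the time intervals into the regularized
system. Its eddy viscosity acts in short bursts, whose local frequency depends
on both the past and the future of each fluid particle.

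Some questions remain open. We do not decide whether the energy equation holds
on the weak global attractor, nor whether smooth solutions are dense in norm
among \emph{all} data. Our perturbations depend on time, and only periodic
boundary conditions are treated.

\section{Preliminaries}

Let $\Omega=(\RR/2\pi\ZZ)^3$. The spaces $H$ and $V$ consist of the
divergence-free fields with zero average in $L^2(\Omega)^3$ and
$H^1(\Omega)^3$. We write $\|\cdot\|_p$ and $\nn{\cdot}_p$ for the norms of
$L^p(\Omega)$ and $L^p(\Omega\times(0,T))$, and $\int$ and $\iint$ for the
corresponding integrals. The norm of $V$ is $\|\nabla\cdot\|_2$, and $V'$ is
its dual. We denote by $P_{\text{LH}}$ the Leray-Helmholtz projector, by $P_N$
the projector onto the frequencies $|k|\le N$, and by $S\bv$ the symmetric part
of $\nabla\bv=(\partial_jv_i)_{ij}$. The equations are
\begin{equation}\label{nse}
  \partial_t\bu+\bu\cdot\nabla\bu+\nabla p-\nu\Delta\bu=\bbf,\qquad \dv\bu=0,
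\end{equation}
and the data $(\bu_0,\bbf)$ belong to $\Xcal=H\times L^2(0,T;V')$.

By a \emph{weak solution} we always mean a Leray-Hopf solution, that is, a
function $\bu$ such that
\begin{itemize}
  \item[(i)] $\bu\in L^\infty(0,T;H)\cap L^2(0,T;V)$ is weakly continuous in
    $H$, and $\bu(0)=\bu_0$;
  \item[(ii)] \eqref{nse} holds in the sense of distributions;
  \item[(iii)] the function
    \[ e_\bu(t)=\frac12\|\bu(t)\|_2^2
       +\int_0^t\big(\nu\|\nabla\bu\|_2^2-\langle\bbf,\bu\rangle\big)\,\rd t' \]
    satisfies $e_\bu(t)\le e_\bu(s)$ for $s=0$ and almost every $s$, and all
    $t\ge s$.
\end{itemize}
Its \emph{energy defect} is
\[ \Dcal(\bu)=e_\bu(0)-e_\bu(T)\ge0 . \]
We say that $\bu$ satisfies the \emph{energy equation} if $\Dcal(\bu)=0$. In
that case $e_\bu$ is constant almost everywhere.

We use three classical facts (see \cite{temam}). Every datum has a weak
solution. A solution which is smooth on $\Omega\times[0,T]$ is the only weak
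solution with its data. Finally, suppose that the data of weak solutions
$\bu_n$ converge in $\Xcal$. Then a subsequence converges to a weak solution
$\bu$ with the limit data, strongly in $L^2(0,T;H)$, weakly in $L^2(0,T;V)$,
and weakly in $H$ at every time. By the weak lower semicontinuity of norms,
this subsequence satisfies
\begin{equation}\label{usc}
  \limsup_{n\to\infty}\Dcal(\bu_n)\le\Dcal(\bu).
\end{equation}

Suppose now that $\bbf\in H$ does not depend on time. A \emph{complete
trajectory} is a weak solution on all of $\RR$ which is bounded in $H$, with
(iii) required for almost every $s$. It satisfies the energy equation if
$e_\bu$ is constant almost everywhere. The weak global attractor $\Acal_\rw$ is
the set of values of the complete trajectories \cite{foiastemam}.

We also need the Mikado flows of \cite[Lemma 2.3]{ds}. There is a smooth vector
field $U(M,\xi)$, defined for symmetric matrices $M$ with $|M-I|\le1/2$ and for
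$\xi\in\Omega$, such that
\begin{equation}\label{mikado}
  \dv_\xi U=0,\qquad \dv_\xi(U\otimes U)=0,\qquad
  \langle U\rangle_\xi=0,\qquad \langle U\otimes U\rangle_\xi=M,
\end{equation}
where $\langle\cdot\rangle_\xi$ is the average in $\xi$. We fix a smooth
$\Xi(M,\xi)$ with $\curl_\xi\Xi=U$.

\section{An eddy viscosity acting in short bursts}\label{secmodel}

In this section and the next, $\nu=1$, and $\bu_0$ and $\bbf$ are smooth and
divergence-free, with zero average. The construction involves a small length
$\ell$, a large number $K$ and a small number $\eta$. The last two will be
fixed as absolute constants. The symbol $\lesssim$ hides constants independent
of $\ell$, $T$ and the data. They are also independent of $K$ and $\eta$ until
these are fixed.

Let $\varphi\ge0$ be smooth, radial, supported in the unit ball and of integral
one. Let $J$ be the convolution with $\ell^{-3}\varphi(x/\ell)$, and let
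$Q=1-J$. By Newton's theorem, the Newtonian potential $n$ of $\delta_0-\varphi$
is supported in the unit ball. Hence the convolution $L$ with
$\ell^{-1}n(x/\ell)$ satisfies
\begin{equation}\label{QL}
  Q=\Delta L .
\end{equation}
The kernel of $\nabla L$ has $L^1$ norm $\lesssim\ell$, and $\nabla^2L$ is
bounded on $L^2$ uniformly in $\ell$.

For a tensor field $Z$, let $[Z](x)$ be the root mean square of $|Z|$ over the
ball $B(x,\ell)$. Then $\int|Z_1||Z_2|\le\int[Z_1][Z_2]$. The operators $J$,
$Q$, $\ell^{-1}\nabla L$ and $\nabla^2L$ are bounded for the norms
$\|[\,\cdot\,]\|_p$, because they are bounded on $L^2$ and their kernels are
supported in $B(0,\ell)$.

Let $\bv\in\Ccal([0,T];H\cap H^5)$ and $D_t=\partial_t+\bv\cdot\nabla$. For a
convolution kernel $k$,
\begin{equation}\label{commutator}
\begin{split}
  D_t(k*Z)-k*D_tZ&=\int_{\RR^3} k(x-y)\,(\bv(x)-\bv(y))\cdot\nabla Z(y)\,\rd y\\
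   &=\int_{\RR^3}\nabla k(x-y)\cdot(\bv(x)-\bv(y))\,Z(y)\,\rd y .
\end{split}
\end{equation}
We measure the local size of $\nabla\bv$ by
\[ g=(\kappa*E)^{1/2},\qquad E=\sum_{m=1}^5E_m,\qquad
   E_m=\ell^{2m-2}|\nabla^m\bv|^2, \]
where $\kappa(x)=\ell^{-3}e^{-|x|/\ell}$ and the convolution is over $\RR^3$.
Clearly $g(x)\le e^{|x-y|/2\ell}g(y)$, so that $\kappa*g\lesssim g$. With the
Sobolev inequality on balls of radius $\ell$, this gives
\begin{equation}\label{gbounds}
\begin{gathered}
  \ell^{m-1}[\nabla^m\bv]\lesssim g\quad(1\le m\le5),\qquad
  \ell^{m-1}|\nabla^m\bv|\lesssim g\quad(1\le m\le3),\\
  |Q\bv|\lesssim\ell g,\qquad \int gE\lesssim\int g^3\lesssim\int gE .
\end{gathered}
\end{equation}
We take $K\ge1$ so large that $|\nabla\bv|\le Kg$.

Let $X(s;x,t)$ be the position at time $s$ of the particle which is at $x$ at
time $t$. Set $\lambda_0=\ell^{-2}$ and $G=\max\{Kg,\lambda_0\}$. We define a
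local time scale and a local rate by
\begin{equation}\label{taudef}
  \tau(x,t)=\min_{0\le s\le T}\Big\{\frac1{G(X(s;x,t),s)}+|t-s|\Big\},
  \qquad \lambda=2J\Big(\frac1\tau\Big).
\end{equation}
We also set
\[ \mu=\lambda\,\mathbf 1_{\{\lambda\ge8\lambda_0\}},\qquad
   \Ocal_t=\{x;\;\lambda(x,t)\ge16\lambda_0\}. \]

\begin{lem}\label{lemmarate}
  We have $G\le1/\tau\le\lambda\le4/\tau$ and $|D_t\tau|\le1$. Moreover,
  \begin{equation}\label{lambdabounds}
    \lambda(x)\le e^{|x-y|/2\ell}\lambda(y),\qquad
    |\nabla^m\lambda|\lesssim\ell^{-m}\lambda\ \ (m\le5),\qquad
    |D_t\lambda|\lesssim\lambda^2 .
  \end{equation}
  If $\ell^2\le T$, then
  \begin{equation}\label{slice}
    \sup_t\int_{\Ocal_t}\lambda^2\lesssim\nn{\mu}_3^3 .
  \end{equation}
  If $g^2$ is of class $\Ccal^1$ and $Kg(\cdot,0)\le\lambda_0$, then
  \begin{equation}\label{majorant}
    \nn{\mu}_3^3\lesssim K^3\nn{g}_3^3
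       +K^2\iint_{\{Kg>\lambda_0\}}(D_tg^2)_+ .
  \end{equation}
\end{lem}

\proof By definition, $\tau\le1/G$, and $\tau$ is Lipschitz, with constant one
along the particle paths. Let $s$ be a minimizer in \eqref{taudef}, and write
$\tau_*=1/G(X(s),s)$. For $r$ between $s$ and $t$ we have
$\tau(X(r),r)=\tau_*+|r-s|$, and therefore
$|\nabla\bv(X(r),r)|\le(\tau_*+|r-s|)^{-1}$. Gronwall's lemma gives
$|\nabla_xX(s;x,t)|\le\tau(x,t)/\tau_*$. The function $\log G$ has Lipschitz
constant $1/2\ell$ in space. Using the same $s$ as a competitor at nearby
points, we find $|\nabla\tau|\le\tau/2\ell$ almost everywhere. The bounds on
$\lambda$ follow, the last one by \eqref{commutator}.

A particle with $\lambda=\Lambda\ge16\lambda_0$ at some time keeps
$\lambda\ge\Lambda/2$ for a time $\gtrsim1/\Lambda$. Since the flow preserves
volume, this proves \eqref{slice}.

For \eqref{majorant}, fix a particle and regard $G$ and $\tau$ as functions of
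time. For $h>\lambda_0$, let $\mathfrak n(h)$ be the number of components of
$\{G>h\}$. Every point of $\{1/\tau>h\}$ lies within $1/h$ of this set, so
\[ |\{1/\tau>h\}|\le|\{G>h\}|+2\,\mathfrak n(h)/h . \]
Since $G(0)=\lambda_0$, each component begins with an upward crossing of the
level $h$. The area formula then gives
$\int_{\lambda_0}^\infty2h\,\mathfrak n(h)\,\rd h\le\int_0^T(D_tG^2)_+\,\rd t$.
We multiply the previous inequality by $3h^2$ and integrate in $h$:
\[ \int_0^T(\tau^{-3}-\lambda_0^3)\,\rd t
   \le\int_0^T(G^3-\lambda_0^3)\,\rd t+3\int_0^T(D_tG^2)_+\,\rd t . \]
It remains to note that $\mu^3\lesssim\tau^{-3}-\lambda_0^3$ and to integrate
over the particles. \qed
\medskip

We now define the bursts. Take $0\le\chi\in\Ccal_{\rm c}^\infty(1/2,2)$ with
$\sum_{j\in\ZZ}\chi(2^{-j}r)=1$ for $r>0$. Take also a smooth $1$-periodic
function $\theta$, positive on $(2^{-7},2^{-6})$ and zero on the rest of
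$[0,1]$, with $\int_0^1\theta^2=1$. For $j\ge10$, put
\[ \lambda_j=2^j\lambda_0,\qquad \chi_j=\chi(\lambda/\lambda_j),\qquad
   \theta_j(t)=\theta(\lambda_jt/\eta). \]
The choice of the support of $\theta$ ensures that
\begin{equation}\label{disjoint}
  \theta_j\theta_{j'}=0\quad\text{if }1\le|j-j'|\le5 .
\end{equation}
Let $\Theta$ be a periodic primitive of $\theta^2-1$, and define
\[ \alpha=\sum_{j\ge10}\lambda_j\chi_j\theta_j^2,\qquad
   \bar\alpha=\sum_{j\ge10}\lambda_j\chi_j,\qquad
   \rho=\eta\sum_{j\ge10}\chi_j\,\Theta(\lambda_jt/\eta). \]
These functions vanish unless $\lambda\ge2^9\lambda_0$. By
\eqref{lambdabounds}, all points within $6\ell$ of their supports lie in
$\Ocal_t$. For $m\le5$,
\begin{equation}\label{alphabounds}
  \ell^m|\nabla^m\alpha|\lesssim\mu,\qquad |\rho|\lesssim\eta,\qquad
  |\Delta\rho|+|D_t\rho-(\alpha-\bar\alpha)|\lesssim\eta\mu .
\end{equation}
According to whether or not $\lambda\ge2^{10}\lambda_0$, we have at every point
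\begin{equation}\label{alternative}
  Kg\le2\bar\alpha\qquad\text{or}\qquad Kg\le2^{10}\lambda_0 .
\end{equation}

The regularized system, for $\bv$ and a symmetric tensor $\Sigma$, is
\begin{equation}\label{model}
\begin{aligned}
  &D_t\bv+\nabla p-\Delta\bv=\bbf+\bF,\qquad\dv\bv=0,&&\bv(0)=\bu_0,\\
  &D_t\Sigma+2\lambda\Sigma=\alpha\,JS\bv,&&\Sigma(0)=0,\\
  &\bF=-Q(\alpha\,Q\bv)+\ell^2\dv J(\alpha\Sigma).
\end{aligned}
\end{equation}
The first term of $\bF$ damps the scales below $\ell$. The second is an eddy
viscosity with a short relaxation time, which makes its stress regular along
the particle paths. We consider solutions with $\bv\in\Ccal^1([0,T];H^m)$ for
every $m$. They satisfy
\begin{equation}\label{modelenergy}
  \frac{\rd}{\rd t}\Big(e_\bv+\frac{\ell^2}2\|\Sigma\|_2^2\Big)
  =-\int\big(\alpha|Q\bv|^2+2\ell^2\lambda|\Sigma|^2\big).
\end{equation}
The energy removed by $\bF$ is thus
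\[ \Wcal=e_\bv(0)-e_\bv(T)
   =\iint\big(\alpha|Q\bv|^2+2\ell^2\lambda|\Sigma|^2\big)
    +\frac{\ell^2}2\|\Sigma(T)\|_2^2 . \]
Both $\Wcal$ and the norm of $\bv$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$ are
bounded independently of $\ell$. From now on, $\ell\le1/10$ is so small that
$\ell^2\le T$, $Kg(\cdot,0)\le\lambda_0$ and $K|\nabla\bbf|\le\lambda_0^2$.

\begin{lem}\label{lemmapointwise}
  Let $\Pi(x)$ be the average of $|\nabla^2p|$ over $B(x,\ell)$. Any solution of
  \eqref{model} satisfies
  \begin{gather}
    |\Sigma|\lesssim\lambda/K,\qquad
    \ell^{-1}|\bF|+|\nabla\bF|+\sum_{m=1}^5\ell^{m-1}[\nabla^m\bF]
      \lesssim\mu^2/K,\label{Fbounds}\\
    \ell^{-1}|D_tQ\bv|\lesssim\lambda^2/K,\qquad
    |D_tJS\bv|\lesssim\lambda^2/K+\Pi,\label{Dtbounds}\\
    \nn{\Pi}_{3/2}+\nn{[\Pi]}_{3/2}\lesssim\nn{g}_3^2+\nn{\mu}_3^2/K.
      \label{pressure}
  \end{gather}
\end{lem}

\proof Since $1\le\lambda\tau\le4$ and $|D_t\tau|\le1$, the equation for
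$\Sigma$ gives
\[ D_t(\tau|\Sigma|)\le Cg-|\Sigma|\le\tau^{-1}(C/K-\tau|\Sigma|). \]
Hence $\tau|\Sigma|\le C/K$. The bounds on $\bF$ now follow from
\eqref{gbounds}, \eqref{alphabounds} and $g\le\lambda/K$, with all derivatives
of $J(\alpha\Sigma)$ placed on the kernel. Next,
\begin{equation}\label{Deltap}
  \Delta p=-\partial_iv_j\partial_jv_i+\dv\bF,
\end{equation}
so $|\Delta p|\lesssim g^2+\mu^2/K$. The Calder\'on-Zygmund inequality yields
\eqref{pressure}.

For \eqref{Dtbounds}, we commute $D_t$ with $\ell^{-1}Q$ and with $JS$. By
\eqref{commutator}, the errors are $O(g^2)$. We then insert the equation for
$D_t\bv$. The viscous term contributes $O(\ell^{-2}g)=O(\lambda^2/K)$, and
$\bbf+\bF$ contributes $O(\lambda^2/K)$. For the pressure,
$|J\nabla^2p|\lesssim\Pi$, while \eqref{QL} gives the local expression
$Q\nabla p=\nabla L\,\Delta p=O(\ell\lambda^2/K)$. \qed
\medskip

The main estimate says that the bursts dissipate enough energy to control the
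cube of the rate.

\begin{prop}\label{propmodel}
  There are absolute constants $K$ and $\eta$, with $\eta$ as small as desired,
  such that \eqref{model} has a solution for all sufficiently small $\ell$. For
  every $N\ge0$, it satisfies
  \begin{equation}\label{mainestimate}
    \ell^2\nn{\mu}_3^3\lesssim\Wcal+\Hcal_N+c_N\ell^2,\qquad
    \Hcal_N=\nn{\nabla(\bv-P_N\bv)}_2^2,
  \end{equation}
  where $c_N$ depends on $N$, $T$ and the data, but not on $\ell$.
\end{prop}

\proof We first prove \eqref{mainestimate} for any solution. Let
$\Gamma=\nn{g}_3+c$. The constant $c\ge1$ depends only on $T$ and the data, and
is large enough to cover the contributions of $\bu_0$ and $\bbf$ below. The
value of $c_N$ may change from line to line.

\emph{Step 1: the rate.} For $1\le m\le5$, write
$D_t\nabla^m\bv-\Delta\nabla^m\bv=\Ncal_m$. The inertial part of $\Ncal_m$
consists of products $\nabla^i\bv\,\nabla^{m+1-i}\bv$ with $1\le i\le m$. One
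of the two factors has order at most three, so \eqref{gbounds} gives
$\ell^{m-1}[\nabla^i\bv\,\nabla^{m+1-i}\bv]\lesssim g^2$. For the pressure we use
\eqref{Deltap} and
\[ \nabla^{m+1}p=\nabla^{m-1}J\nabla^2p+\nabla^2L\,\nabla^{m-1}\Delta p , \]
in which the first term is $O(\ell^{1-m}\Pi)$. By Lemma \ref{lemmapointwise},
\begin{equation}\label{Nbound}
  \ell^{m-1}\nn{[\Ncal_m]}_{3/2}\lesssim\Gamma^2+\nn{\mu}_3^2/K .
\end{equation}

We now compute $D_tg^2=D_t(\kappa*E)$ from \eqref{commutator}. We have
$|\nabla\kappa|\le\kappa/\ell$ and
$|\bv(x)-\bv(y)|\lesssim|x-y|e^{|x-y|/2\ell}g(y)$, so the commutator has $L^1$
norm $\lesssim\int gE\lesssim\int g^3$. An integration by parts gives
\[ 2\kappa*(\nabla^m\bv\cdot\Delta\nabla^m\bv)
   \le2\kappa*\big(\ell^{-1}|\nabla^m\bv||\nabla^{m+1}\bv|
      -|\nabla^{m+1}\bv|^2\big)\le\lambda_0\,\kappa*|\nabla^m\bv|^2 . \]
Thus the viscous terms contribute at most $\lambda_0g^2$, which is less than
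$Kg^3$ where $Kg>\lambda_0$. From \eqref{majorant} and \eqref{Nbound} we get
$\nn{\mu}_3^3\lesssim K^3\Gamma^3+K\Gamma\nn{\mu}_3^2$. Therefore,
\begin{equation}\label{step1}
  \nn{\mu}_3\lesssim K\Gamma,\qquad
  \ell^{m-1}\nn{[\Ncal_m]}_{3/2}+\nn{\Pi}_{3/2}\lesssim K\Gamma^2,\qquad
  \sup_t\int_{\Ocal_t}g^2\lesssim K\Gamma^3,
\end{equation}
the last by \eqref{slice}.

\emph{Step 2: the highest derivative.} Set
\[ Y=\ell^8\nn{\nabla^6\bv}_2^2,\qquad
   \gamma=\sum_{m=1}^4\ell^{m-1}\nn{[\nabla^m\bv]}_3\lesssim\Gamma . \]
We multiply the equation for $\nabla^5\bv$ by $\ell^8\nabla^5\bv$ and integrate
in space and time. The pressure drops out. The inertial term and the data
contribute $O(\Gamma^3)$. The first term of $\bF$ puts
$\ell^8\iint\nabla^5(\alpha Q\bv)\cdot\nabla^5Q\bv$ on the left-hand side, and
\[ \ell^8\alpha|\nabla^5Q\bv|^2\ge\tfrac12\alpha E_5-C\mu[\nabla\bv]^2 . \]
The terms in which a derivative falls on $\alpha$ are
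$O(\nn{\mu}_3\gamma\Gamma)$, by \eqref{alphabounds}. Here we use
$Q\bv=\partial_iL\,\partial_i\bv$ when all five derivatives fall on $\alpha$. In
the second term of $\bF$ we move ten derivatives to the kernel of $J$, which
leaves $O(\iint\alpha|\Sigma|[\nabla\bv])=O(K\Gamma^2\gamma)$. Hence
\begin{equation}\label{toporder}
  \sup_t\int E_5+Y+\iint\alpha E_5\lesssim\Gamma^3+K\Gamma^2\gamma .
\end{equation}

To pass from $\alpha$ to $\bar\alpha$, we replace $\alpha-\bar\alpha$ by
$D_t\rho$, using \eqref{alphabounds}, and integrate by parts. Since
\[ D_tE_5=2\ell^8\nabla^5\bv\cdot\Ncal_5+\Delta E_5-2\ell^8|\nabla^6\bv|^2, \]
the bounds \eqref{step1}, which also cover the terms at $t=0$ and $t=T$, give
\begin{equation}\label{average1}
  \Big|\iint(\alpha-\bar\alpha)E_5\Big|\lesssim\eta\,(K\Gamma^3+Y).
\end{equation}
By \eqref{gbounds} and \eqref{alternative},
\[ \nn{g}_3^3\lesssim\iint gE\lesssim\Gamma\gamma^2
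   +\frac1K\iint\bar\alpha E_5+\iint\min\{g,\lambda_0/K\}\,g^2 . \]
For the last integral, we split $\bv=P_N\bv+(\bv-P_N\bv)$. The function $g$ is
subadditive in $\bv$, and
\begin{equation}\label{elementary}
  \min\{r+s,h\}(r+s)^2\lesssim r^3+hs^2\qquad(r,s,h\ge0).
\end{equation}
The derivatives of $P_N\bv$ are bounded in terms of $N$ and the energy. The
other part is estimated by Plancherel's theorem. We find that the integral is
$\lesssim c_N+(\ell^{-2}\Hcal_N+Y)/K$. With \eqref{toporder} and
\eqref{average1}, this gives
\[ \Gamma^3\lesssim(K^{-1}+\eta)\Gamma^3+\Gamma^2\gamma+\ell^{-2}\Hcal_N+c_N . \]
Interpolation on balls of radius $\ell$ yields
$\gamma\le\varepsilon\Gamma+C_\varepsilon\nn{\nabla\bv}_3$ for every
$\varepsilon>0$. We now fix $K$ large. For all sufficiently small $\eta$ we
obtain, with a constant independent of $\eta$,
\begin{equation}\label{step2}
  \Gamma^3\lesssim\nn{\nabla\bv}_3^3+\ell^{-2}\Hcal_N+c_N .
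\end{equation}

\emph{Step 3: the strain.} Let $b=(|JS\bv|^2+\ell^{-2}|Q\bv|^2)^{1/2}$, so that
$b\lesssim g$. By the inequalities of Korn and Gagliardo-Nirenberg,
\[ \|\nabla\bv\|_3\lesssim\|JS\bv\|_3+\|\nabla Q\bv\|_3
   \lesssim\|b\|_3+\|b\|_3^{1/2}\|g\|_3^{1/2} . \]
So $\nabla\bv$ may be replaced by $b$ in \eqref{step2}. By \eqref{alternative},
$b^3\lesssim\bar\alpha b^2+\min\{b,\lambda_0\}b^2$. The function $b$ is also
subadditive in $\bv$, and $\|b\|_2\lesssim\|\nabla\bv\|_2$. Hence
\eqref{elementary} gives
$\iint\min\{b,\lambda_0\}b^2\lesssim c_N+\ell^{-2}\Hcal_N$.

On the support of $\rho$, \eqref{Dtbounds} gives
$|D_tb^2|\lesssim g(\mu^2+\Pi)$. The argument for \eqref{average1} then shows
that $|\iint(\alpha-\bar\alpha)b^2|\lesssim\eta\Gamma^3$. We fix $\eta$ small
and conclude that
\begin{equation}\label{step3}
  \Gamma^3\lesssim\iint\alpha|JS\bv|^2+\ell^{-2}(\Wcal+\Hcal_N)+c_N .
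\end{equation}

Let $\zeta$ be a smooth function of $\lambda/\lambda_0$, equal to zero for
$\lambda\le16\lambda_0$ and to one for $\lambda\ge32\lambda_0$. We multiply the
equation for $\Sigma$ by $\zeta JS\bv$ and integrate by parts. By
\eqref{Dtbounds} and \eqref{step1},
\[ \iint\alpha|JS\bv|^2
   \lesssim\iint|\Sigma|(\mu^2+\Pi)+\int_{\Ocal_T}|\Sigma(T)|\,g(T)
   \lesssim\nn{\Sigma}_3\Gamma^2+\|\Sigma(T)\|_2\Gamma^{3/2}. \]
Since $|\Sigma|\lesssim\lambda$, we have
$\nn{\Sigma}_3^3+\|\Sigma(T)\|_2^2\lesssim\ell^{-2}\Wcal$. Young's inequality
turns \eqref{step3} into
\begin{equation}\label{Gammabound}
  \ell^2\Gamma^3\lesssim\Wcal+\Hcal_N+c_N\ell^2 .
\end{equation}
Together with \eqref{step1}, this is \eqref{mainestimate}.

\emph{Step 4: existence.} Fix $\ell$ and let $\mathcal Y=\Ccal([0,T];H\cap H^5)$.
Any $\bv\in\mathcal Y$ determines in turn its flow, $\tau$, $\lambda$, $\alpha$,
$\Sigma$ and $\bF$. The flow, $\tau$ and $\Sigma$ depend continuously on $\bv$ in
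the uniform norm. So do $\lambda$ and $\alpha$, with all their space derivatives.
Hence $\bv\mapsto\bF$ is continuous from $\mathcal Y$ to $\Ccal([0,T];H^5)$, and
it is bounded on bounded sets. For $\beta\in[0,1]$, let
$\mathcal T_\beta\bv=\bz$ be the solution of
\[ \partial_t\bz-\Delta\bz=P_{\text{LH}}(\beta\bbf+\bF-\bv\cdot\nabla\bv),
   \qquad\bz(0)=\beta\bu_0 . \]
The right-hand side lies in $\Ccal([0,T];H^4)$. By parabolic smoothing,
$\mathcal T_\beta$ is a compact homotopy on $\mathcal Y$. By bootstrapping, its
fixed points belong to $\Ccal^1([0,T];H^m)$ for all $m$, and they solve
\eqref{model} with data $(\beta\bu_0,\beta\bbf)$. They are bounded in
$\mathcal Y$, uniformly in $\beta$, by \eqref{modelenergy}, \eqref{toporder} and
\eqref{Gammabound} with $N=0$.

For $\beta=0$, the only fixed point is zero, by \eqref{modelenergy}. Near zero we
have $\alpha=0$, so $\mathcal T_0$ is quadratic there and this fixed point has
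index one. The homotopy invariance of the Leray-Schauder degree gives a fixed
point for $\beta=1$. \qed

\section{Replacement of the eddy viscosity by oscillations at the viscous scale}

Let $\bv$ be the solution given by Proposition \ref{propmodel}. By \eqref{QL},
up to a gradient,
\begin{equation}\label{stress}
  \bF=-\sum_{j\ge10}\theta_j^2\dv R_j,\qquad
  R_j=\lambda_j\big(2SL(\chi_jQ\bv)-\ell^2J(\chi_j\Sigma)\big).
\end{equation}
Only finitely many terms are nonzero. The tensor $R_j$ is symmetric, and it is
supported where $1/4\le\lambda/\lambda_j\le4$. By \eqref{gbounds} and Lemmas
\ref{lemmarate} and \ref{lemmapointwise},
\begin{equation}\label{Rbounds}
  |\nabla^mR_j|\lesssim\lambda_j^2\ell^{2-m}\quad(m\le2),\qquad
  |D_tR_j|\lesssim\lambda_j^3\ell^2 ,
\end{equation}
with constants that do not depend on $\eta$. For the last bound we use the first
form of \eqref{commutator} for $SL$, and the second form for $J$.

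\begin{prop}\label{propwaves}
  There is a field $\bw$, Lipschitz in time with values in $H\cap H^m$ for every
  $m$, such that $\bw(0)=0$, $|\bw|\lesssim\ell\mu$, and $\bv+\bw$ solves
  \eqref{nse} with the force $\bbf+P_{\text{\rm LH}}\dv\sigma$. The tensor
  $\sigma(t)$ is supported in $\Ocal_t$, and
  \[ |\sigma|\lesssim\ell\mu^{3/2}. \]
\end{prop}

\proof Take $\tilde\chi\in\Ccal_{\rm c}^\infty(1/8,8)$ equal to one on $[1/4,4]$,
and let $\tilde\chi_j=\tilde\chi(\lambda/\lambda_j)$. Then
$\tilde\chi_j\tilde\chi_{j'}=0$ for $|j-j'|\ge6$. By \eqref{disjoint}, at most one
of the functions $\theta_j\tilde\chi_j$ is nonzero at any given point. It is
therefore enough to treat one index $j$ and one component $(t_1,t_2)$ of
$\{\theta_j\ne0\}\cap(0,T)$, and then to add the results.

Let $\Phi(x,t)=X(t_1;x,t)$, so that $D_t\Phi=0$ and $\det\nabla\Phi=1$. At a point
of the support of $\tilde\chi_j$ we have $\tau\ge1/(8\lambda_j)$. Since
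$t_2-t_1\le\eta/\lambda_j$, the particle through such a point has
$\tau\ge1/(16\lambda_j)$ throughout $(t_1,t_2)$. By \eqref{gbounds},
$|\nabla^m\bv|\lesssim\lambda_j\ell^{1-m}$ along its path, for $1\le m\le3$. Thus,
on the support of $\tilde\chi_j$,
\[ |\nabla\Phi-I|\le C\eta,\qquad
   \ell|\nabla^2\Phi|+\ell^2|\nabla^3\Phi|\lesssim1,\qquad
   |D_t\nabla\Phi|\lesssim\lambda_j, \]
with $C$ independent of $\eta$. Set
\[ a=C_*\lambda_j\ell\,\theta_j\tilde\chi_j,\qquad
   M=\nabla\Phi\Big(I+\frac{R_j}{(C_*\lambda_j\ell)^2}\Big)\nabla\Phi^{T},\qquad
   k=\lceil\lambda_j^{1/2}\rceil . \]
For $C_*$ large and $\eta$ small, $|M-I|\le1/4$ on the support of $a$. Note that
$k\ell\ge1$. We define
\[ \bw=\curl\Psi,\qquad \Psi=\frac ak\,\nabla\Phi^T\,\Xi(M,k\Phi). \]
For any vector field $Z$ we have
$\curl(\nabla\Phi^TZ\circ\Phi)=\nabla\Phi^{-1}(\curl Z)\circ\Phi$. Hence the
principal part of $\bw$ is $\bw_0=a\nabla\Phi^{-1}U(M,k\Phi)$. By
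\eqref{lambdabounds} and \eqref{Rbounds},
\begin{gather*}
  |\Psi|\lesssim\ell\lambda_j^{1/2},\qquad
  |D_t\Psi|+|\nabla\bw|\lesssim\ell\lambda_j^{3/2},\\
  |\bw|+|\bw_0|\lesssim\ell\lambda_j,\qquad |\bw-\bw_0|\lesssim\lambda_j^{1/2}.
\end{gather*}

We must show that
\[ D_t\bw+\bw\cdot\nabla\bv-\Delta\bw+\dv(\bw\otimes\bw-\theta_j^2R_j) \]
is, up to a gradient, the divergence of a tensor of size $O(\ell\lambda_j^{3/2})$.
This is clear for $\Delta\bw$ and for
$\dv(\bw\otimes\bw-\bw_0\otimes\bw_0)$. For the first two terms it follows from
\begin{gather*}
  D_t\bw+\bw\cdot\nabla\bv
   =\curl\big(D_t\Psi+(\nabla\bv)^T\Psi\big)+2\,\bw\cdot\nabla\bv,\\
  \bw\cdot\nabla v_i=\dv(\Psi\times\nabla v_i).
\end{gather*}
Since $\tilde\chi_j=1$ on the support of $R_j$, what remains is
$\nabla a^2+\dv B$, where
\[ B=\bw_0\otimes\bw_0-\theta_j^2R_j-a^2I
    =a^2\,\nabla\Phi^{-1}\big((U\otimes U)(M,k\Phi)-M\big)\nabla\Phi^{-T}. \]

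Suppose that $Z(x,\xi)$ has zero average in $\xi$, and let
$Z^\sharp=\nabla\Phi^{-1}\nabla_\xi\Delta_\xi^{-1}Z$. The chain rule gives
\begin{equation}\label{oscillation}
  Z(x,k\Phi)=\frac1k\dv\big(Z^\sharp(x,k\Phi)\big)
     -\frac1k(\dv_xZ^\sharp)(x,k\Phi).
\end{equation}
By \eqref{mikado}, the entries of $B$ have this form. The same is true of
$\dv B$, in which the derivatives in $\xi$ cancel because
$\dv_\xi(U\otimes U)=0$. Applying \eqref{oscillation} to both, we obtain
\begin{align*}
  B&=\dv B_1+B_2,& \ell^{-1}|B_1|+|B_2|&\lesssim\ell\lambda_j^2/k,\\
  \dv B&=\dv B_3+B_4,& |B_3|+\ell|B_4|&\lesssim\ell\lambda_j^2/k .
\end{align*}
At most two space derivatives of $a$, $M$ and $\nabla\Phi$ are involved. By
\eqref{QL},
\[ \dv B=\dv JB+Q\dv B=\dv\big(J\dv B_1+JB_2+QB_3+\nabla LB_4\big), \]
and the tensor in parentheses is $O(\ell\lambda_j^{3/2})$. All the tensors above
are supported within $\ell$ of the support of $a$. There $\lambda$ is comparable
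to $\lambda_j$ and larger than $16\lambda_0$. The proof is complete. \qed

\section{Energy conditions for the density of smooth solutions, for generic
uniqueness, and for regularity near the weak global attractor}

We return to an arbitrary viscosity and to arbitrary data in $\Xcal$.

\begin{thm}\label{theoremcost}
  There is an absolute constant $C$ with the following property. Let $\nu,T>0$
  and $(\bu_0,\bbf)\in\Xcal$. Then there are a weak solution $\bu$ with these data
  and solutions $\bu_n\in\Ccal^\infty(\Omega\times[0,T])$ of \eqref{nse}, with
  smooth forces $\bbf_n$, such that
  \begin{equation}\label{cost}
    \limsup_{n\to\infty}\int_0^T\|\bbf_n-\bbf\|_{V'}^2\,\rd t\le C\nu\,\Dcal(\bu).
  \end{equation}
  Moreover, $\bu_n(0)\to\bu_0$ in $H$ and $\bu_n\to\bu$ in $L^2(0,T;H)$. The
  forces $\bbf_n$ converge to $\bbf$ weakly in $L^2(0,T;V')$, and strongly in
  $L^2(0,T;H^{-s})$ for every $s>1$. If $\bu_0$ is smooth, one can take
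  $\bu_n(0)=\bu_0$.
\end{thm}

\proof The change of variables $\bu(t)\mapsto\nu^{-1}\bu(t/\nu)$ reduces the
statement to the case $\nu=1$. Suppose first that the data are smooth, and let
$\bv_\ell$ be given by Proposition \ref{propmodel}. By \eqref{mainestimate} with
$N=0$, the quantity $\ell^2\nn{\mu}_3^3$ stays bounded as $\ell\to0$. The stress
in \eqref{stress} is $O(\ell^2\mu^2)$, so it tends to zero in
$L^{3/2}(\Omega\times(0,T))$.

By the usual compactness argument, along a sequence $\ell\to0$ the fields
$\bv_\ell$ converge to a solution $\bu$ of \eqref{nse}. The convergence is strong
in $L^2(0,T;H)$, weak in $L^2(0,T;V)$, and weak in $H$ at every time. Since
$\lambda\ge\ell^{-2}$, we also have $\ell^2\nn{\Sigma}_2^2\le\ell^2\Wcal\to0$.
Passing to a subsequence, we may assume that $\bv_\ell(s)\to\bu(s)$ in $H$ and
$\ell\|\Sigma(s)\|_2\to0$, for $s=0$ and for almost every $s$. We integrate
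\eqref{modelenergy} from such an $s$ and pass to the limit. This gives (iii), so
$\bu$ is a weak solution.

By the definitions of $\Wcal$ and $\Hcal_N$,
\[ \Wcal+\Hcal_N=\frac12\|\bu_0\|_2^2-\frac12\|\bv_\ell(T)\|_2^2
    +\iint\bbf\cdot\bv_\ell-\nn{\nabla P_N\bv_\ell}_2^2 . \]
The upper limit of the right-hand side is at most
$\Dcal(\bu)+\nn{\nabla(\bu-P_N\bu)}_2^2$. We let $\ell\to0$ and then $N\to\infty$
in \eqref{mainestimate}:
\[ \limsup_{\ell\to0}\ell^2\nn{\mu}_3^3\lesssim\Dcal(\bu). \]

Now apply Proposition \ref{propwaves}. The field $\bv_\ell+\bw$ has initial value
$\bu_0$. The squared distance in $L^2(0,T;V')$ from its force to $\bbf$ is at most
$\nn{\sigma}_2^2\lesssim\ell^2\nn{\mu}_3^3$, which gives \eqref{cost}. Also,
$\nn{\bw}_2^2\lesssim\ell^4\nn{\mu}_3^3\to0$. By \eqref{slice}, the volume of
$\Ocal_t$ is $O(\ell^2)$, uniformly in $t$. Hence $\sigma\to0$ in
$L^2(0,T;L^r)$ for every $r<2$, and $\dv\sigma\to0$ in $L^2(0,T;H^{-s})$ for every
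$s>1$. The weak convergence in $L^2(0,T;V')$ follows by boundedness. Finally, we
approximate $\bv_\ell+\bw$ in $H^1(0,T;H\cap H^3)$ by smooth fields with the same
initial value. This changes the force by an arbitrarily small amount in
$L^2(0,T;H)$.

For general data, take smooth data converging to them in $\Xcal$, keeping $\bu_0$
fixed if it is smooth. The weak solutions just constructed have a subsequence
converging to a weak solution $\bu$ with data $(\bu_0,\bbf)$. We conclude by
\eqref{usc} and a diagonal argument. \qed
\medskip

Consider now the following subsets of $\Xcal$:
\begin{align*}
  \Rcal&=\{\text{data with a solution which is smooth on }\Omega\times[0,T]\},\\
  \Ecal&=\{\text{data whose weak solutions all satisfy the energy equation}\},\\
  \Ucal&=\{\text{data in $\Ecal$ with only one weak solution}\}.
\end{align*}

\begin{thm}\label{theoremgeneric}
  The sets $\Ucal$ and $\Ecal$ are $G_\delta$ subsets of $\Xcal$, and
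  \[ \Rcal\subset\Ucal\subset\Ecal\subset\overline{\Rcal}, \]
  where the closure is taken in norm. Thus $\Rcal$ is dense and $\Ucal$ is
  residual in the Baire space $\Ecal$. In particular, the following statements
  are equivalent: $\Ecal$ is dense in $\Xcal$; $\Rcal$ is dense in $\Xcal$;
  $\Ucal$ is residual in $\Xcal$.
\end{thm}

\proof The first inclusion is the uniqueness of smooth solutions among weak
solutions, and the last one follows from Theorem \ref{theoremcost}. For the rest
we use the category argument of Orlicz \cite{orlicz}. To each datum we assign two
numbers: the supremum of $\Dcal$ over its weak solutions, and the diameter of the
set of these solutions in $L^2(0,T;H)$. Both are upper semicontinuous on $\Xcal$,
by the compactness of weak solutions and \eqref{usc}. Their zero sets are
therefore $G_\delta$ sets. The first zero set is $\Ecal$, and the intersection of
the two is $\Ucal$. The remaining assertions follow from the inclusions. \qed
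\medskip

The last theorem concerns a steady force. Its hypothesis is the asymptotic energy
condition introduced in \cite{rosa}.

\begin{thm}\label{theoremattractor}
  Let $\bbf\in H$ be independent of time, and let $\bu_0\in H$ be smooth. Then
  there is a solution $\bu\in\Ccal^\infty(\Omega\times[0,\infty))$ of \eqref{nse},
  with initial value $\bu_0$ and force $\bbf+\bh$, such that
  $\sup_{t\ge0}\int_t^{t+1}\|\bh\|_{V'}^2\,\rd s<\infty$. If every complete
  trajectory satisfies the energy equation, then
  \[ \lim_{t\to\infty}\int_t^{t+1}\|\bh\|_{V'}^2\,\rd s=0
     \qquad\text{and}\qquad\lim_{t\to\infty}\dist_H(\bu(t),\Acal_\rw)=0 . \]
\end{thm}

\proof Set $t_0=0$, and suppose that $\bu$ has been defined up to a time $t_n$. We
apply Theorem \ref{theoremcost} on $[t_n,t_n+2]$, with the smooth initial value
$\bu(t_n)$. It gives a weak solution $\bv_n$ with force $\bbf$. It also gives a
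smooth continuation of $\bu$, within $2^{-n}$ of $\bv_n$ in $L^2(t_n,t_n+2;H)$,
such that
\begin{equation}\label{piece}
  \int_{t_n}^{t_n+2}\|\bh\|_{V'}^2\,\rd s\le C\nu\,\Dcal(\bv_n)+2^{-n}.
\end{equation}
Choose $t_{n+1}\in[t_n+1,t_n+2]$ with
$\|\bu(t_{n+1})-\bv_n(t_{n+1})\|_2\le2^{-n}$, and repeat. At the end we smooth
$\bu$ in time near each $t_n$, $n\ge1$, changing $\bh$ by at most $2^{-n}$ in
$L^2(0,\infty;V')$. The standard decay estimate for weak solutions gives
\[ \|\bv_n(t)\|_2^2\le e^{-\nu(t-t_n)}\|\bv_n(t_n)\|_2^2+\nu^{-2}\|\bbf\|_2^2 . \]
Hence the $\bv_n$ are uniformly bounded in $H$, and the numbers $\Dcal(\bv_n)$ are
bounded. With \eqref{piece}, this proves the first assertion.

Assume now the energy equation for the complete trajectories. We claim that
$\Dcal(\bv_n)\to0$. Join together the $\bv_m$ on $[t_m,t_{m+1})$ for $m<n$, then
$\bv_n$ on $[t_n,t_n+2]$, and then any weak solution starting from
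$\bv_n(t_n+2)$. Let $\bz_n$ be the result, translated so that $t_n$ becomes zero.
On any bounded interval, the sum of the jumps of $\bz_n$ in $H$ tends to zero.
Therefore any subsequence has a further subsequence which converges to a complete
trajectory $\bz$, weakly in $L^2_{\rm loc}(\RR;V)$ and strongly in $H$ at almost
every time. For almost all $s<0$ and $t>2$, the energy inequalities of the pieces
give
\[ \Dcal(\bv_n)=e_{\bz_n}(0)-e_{\bz_n}(2)\le e_{\bz_n}(s)-e_{\bz_n}(t)+o(1). \]
The upper limit of the right-hand side is at most $e_\bz(s)-e_\bz(t)=0$. This
proves the claim, and \eqref{piece} gives the first limit.

For the second limit we follow the energy argument of \cite{ball,rosa}. Let
$s_n\to\infty$. The solution $\bu$ is bounded in $H$, and $\bh(s_n+\cdot)\to0$ in
$L^2_{\rm loc}(\RR;V')$. So a subsequence of $\bu(s_n+\cdot)$ converges to a
complete trajectory $\bz$, weakly in $H$ at every time and strongly at almost
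every time. By the energy equation for $\bu$, for almost every $s<0$,
\[ \limsup_{n\to\infty}\|\bu(s_n)\|_2^2
   \le\|\bz(s)\|_2^2+2\int_s^0\langle\bbf,\bz\rangle\,\rd t . \]
Continue $\bz|_{(-\infty,0]}$ by a weak solution with initial value $\bz(0)$. The
result is a complete trajectory, so its norm agrees almost everywhere with a
continuous function. It is strongly continuous from the right at zero, so the
value of that function at zero is $\|\bz(0)\|_2$. Letting $s\to0^-$ outside a null
set, we find $\limsup\|\bu(s_n)\|_2\le\|\bz(0)\|_2$. Hence $\bu(s_n)$ converges
strongly in $H$ to $\bz(0)\in\Acal_\rw$. Since the sequence $s_n$ was arbitrary,
the theorem follows. \qed

\end{document}
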